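\documentclass[11pt,a4paper]{article}
\usepackage[left=30mm,right=30mm,top=25mm,bottom=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{mathpazo}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Cr}{{\rm cr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oG}{\vec{\Gamma}}

\begin{document}

\noindent{\Large \bfseries Crossing inequalities for curves from left and right turns}

\vspace{0.5cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
Hubard and Parlier proved that $m$ distinct curves on a surface cross at least on the order of $(m\log m)^2$ times. We give a short elementary proof, with better constants. In place of circle packings and counts of short geodesics, it uses inversions in sequences of signs and the fact that the probabilities of disjoint events sum to at most one.

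\section{Introduction}

The classical crossing lemma says that a simple graph with many edges cannot be drawn with few crossings. Pach, Tardos and T\'oth \cite{PTT} studied the same question for multigraphs drawn with pairwise non-homotopic edges. For $n$ vertices and $m>4n$ edges in the plane, they placed the least number of crossings between constant multiples of $m^2/n$ and $(m^2/n)\log^2(m/n)$. Hubard and Parlier \cite{HP} showed that the squared logarithm is needed, in every genus. The purpose of this note is to give a simpler proof of their inequalities.

\begin{theorem}\label{thm:graphs}
Suppose that a multigraph $G$ with $n$ vertices is drawn on a closed orientable surface of genus $g$, that $\chi=2-2g-n<0$, and that its $m\geq e^6(|\chi|+1)$ edges are pairwise non-homotopic. Then the number of crossings in the drawing satisfies
\[
\Cr(G)\geq \frac{1}{512|\chi|}\left(m\log\frac{m}{e^6(|\chi|+1)}\right)^2 .
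\]
\end{theorem}

Theorem 1.1 of \cite{HP} is this bound with $m^2/2$ subtracted. As in that paper, the main result concerns closed curves. For a surface $\Sigma$ of Euler characteristic $\chi<0$, put $N=|\chi|$ if $\Sigma$ has punctures and $N=|\chi|+1$ if it is closed.

\begin{theorem}\label{thm:curves}
Every set $\Gamma$ of $m\geq 22N$ distinct non-trivial primitive curves on $\Sigma$ satisfies
\[
\Cr(\Gamma)\geq \frac{1}{8\pi^2N}\left(m\log\frac{m}{22N}\right)^2 .
\]
In particular, if $m\geq e^6(|\chi|+1)$, then
\[
\Cr(\Gamma)>\frac{1}{128|\chi|}\left(m\log\frac{m}{e^6(|\chi|+1)}\right)^2 .
\]
\end{theorem}

The second inequality is Theorem 1.2 of \cite{HP}. It follows from the first because $N\leq\frac32|\chi|$, $12\pi^2<128$ and $22<e^6$.

The proof in \cite{HP} rests on two substantial results. Following Aougab and Souto \cite{AS}, the Koebe--Andreev--Thurston theorem supplies a hyperbolic metric in which $\Gamma$ is short. Buser's bound on the number of short geodesics \cite[Lemma 6.6.4]{Buser}, carried over to cusped surfaces by degeneration, then shows that $\Gamma$ cannot be too short. We keep this two-sided plan but need neither result, and we measure no lengths or areas. In an arbitrary ideal triangulation, a curve is a sequence of left and right turns. We give each turn a probability by an explicit formula. Few crossings make the curves likely on average (Proposition \ref{prop:product}), whereas distinct curves cannot all be likely (Proposition \ref{prop:sum}).

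The closest earlier work to our method is Parlier's \cite{Parlier}. The lists of turns in Section \ref{sec:prelim} and the bound on their inversions appear there, with time reversed, as does the puncturing of closed surfaces. That encoding is related to those of Birman--Series \cite{BS} and Torkaman \cite{Torkaman}, and sorting symbols by their context is also the idea of the Burrows--Wheeler transform \cite{BW}. Parlier uses integer partitions to count multicurves of bounded length and self-intersection, and Proposition \ref{prop:product} parallels the classical partition estimate he applies. His count has a factor that depends on length and systole, on which Theorem \ref{thm:curves} makes no assumption. The new step here is Proposition \ref{prop:sum}, a version of Kraft's inequality \cite[Chapter 5]{CT} in which length plays no role.

As in \cite{HP}, the crossing inequality limits the size of families with bounded intersection. The following sharpens Corollaries 1.3 and 1.4 of that paper.

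\begin{corollary}\label{cor:systems}
Consider $m$ distinct curves, or $m$ distinct arcs, on $\Sigma$, any two of which (equal or not) have intersection number at most $k$. Then, respectively,
\[
m\leq 22N\,e^{2\pi\sqrt{kN}}\qquad\text{or}\qquad m\leq 22(2|\chi|+1)\,e^{2\pi\sqrt{2k(2|\chi|+1)}} .
\]
\end{corollary}

Theorem \ref{thm:curves} is proved in Sections \ref{sec:prelim} and \ref{sec:proof}, and its consequences in Section \ref{sec:cons}. Section \ref{sec:opt}, on which nothing else depends, shows that changing one exponent in the proof gives the best leading constant valid for all surfaces.

\section{Preliminaries}\label{sec:prelim}

Our conventions are those of \cite{HP}. The surface $\Sigma$ is orientable, of finite type, and has $\chi<0$. Curves are unoriented, primitive, taken up to free homotopy, and not homotopic to a point or a puncture. Arcs join punctures and are non-trivial. The number $\Cr(\Gamma)=\frac12\sum_{\alpha,\beta\in\Gamma}i(\alpha,\beta)$ counts both mutual crossings and self-crossings.

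We draw the curves as geodesics in any complete hyperbolic metric of finite area. This serves only to put them in minimal position: $\Cr(\Gamma)$ is the number of pairs of crossing lifts to the hyperbolic disk, up to deck transformations. Recall also that different lifts have no endpoint in common. See \cite[Chapter 1]{FM} for this background.

Suppose that $\Sigma$ has a puncture, and fix any geodesic ideal triangulation. It has $3|\chi|$ edges. A \emph{gate} is an edge with a direction in which to cross it, so there are $6|\chi|$ gates. Let $\oG$ be the set of $2m$ curves obtained by orienting those of $\Gamma$ in both ways. Each time a curve of $\oG$ crosses an edge, it makes a \emph{passage} $s$ through a gate. It then leaves the triangle ahead by the left or the right side, and accordingly $s$ has \emph{sign} $\eps(s)=-1$ or $+1$. The next passage of the curve is the \emph{successor} $s'$.

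Lift a gate to the disk. Its passages correspond to the oriented lifts of curves that cross it, and these start at distinct points of the boundary interval behind the gate. The \emph{list} of the gate consists of its passages, ordered by these starting points from left to right (that is, counterclockwise). An \emph{inversion} is a pair of passages in one list, the earlier of sign $+$ and the later of sign $-$.

\begin{lemma}\label{lem:lists}
Let $s$ and $t$ be different passages in one list.
\begin{enumerate}
\item[(a)] If they have the same sign, then $s'$ and $t'$ lie in one list, in the same order, and every passage between $s'$ and $t'$ is the successor of a passage between $s$ and $t$.
\item[(b)] When followed forward together, $s$ and $t$ eventually have different signs.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The two lifts leave the triangle through the same gate, and the interval behind this gate contains the interval behind the old one. So the order is kept. A lift that crosses the new gate and starts between the two also starts behind the old gate, and has therefore just crossed it.

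(b) Otherwise the two lifts cross the same infinite sequence of edges, and so have the same forward endpoint.
\end{proof}

If a list has $a$ minus signs, give its entries the consecutive \emph{positions} $x(s)=-a+\frac12,-a+\frac32,\dots$. Call $s$ \emph{stray} if $\eps(s)x(s)<0$. For example, the list $(-,+,-,-,+)$ has positions $-\frac52,\dots,\frac32$, with stray passages at $-\frac32$ and $\frac12$.

\begin{lemma}\label{lem:stray}
Summed over all lists, $\displaystyle\sum_{s\text{ stray}}|x(s)|\leq 2\,\Cr(\Gamma)$.
\end{lemma}

\begin{proof}
The contribution of one list is $\sum_{x(s)>0}x(s)-\sum_{\eps(s)=+1}x(s)$. This is its number of inversions: both quantities drop by one when adjacent signs $+-$ are replaced by $-+$, and both vanish when no such pair remains.

The two lifts of an inversion have alternating endpoints, so they cross. They part in the triangle ahead of the gate, so the gate is the last edge they both cross in their direction of travel. A pair of unoriented lifts thus gives at most two inversions, one for each direction.
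\end{proof}

\section{Proof of the crossing inequality for curves}\label{sec:proof}

We continue to assume that $\Sigma$ has a puncture. Fix $\lambda>0$ and let $f(x)=1/(1+e^{-\lambda x})$, so that
\begin{equation}\label{eq:f}
f(x)+f(-x)=1\qquad\text{and}\qquad f(x)/f(-x)=e^{\lambda x}.
\end{equation}
Think of $f(x)$ as the chance of turning right from position $x$. For a passage $s$ and a curve $\gamma\in\oG$, set
\[
p(s)=f\big(\eps(s)x(s)\big),\qquad p(\gamma)=\prod_{s\text{ a passage of }\gamma}p(s).
\]

\begin{proposition}\label{prop:product}
$\displaystyle\sum_{\gamma\in\oG}\log\frac1{p(\gamma)}\leq\frac{\pi^2|\chi|}{\lambda}+2\lambda\,\Cr(\Gamma)$.
\end{proposition}

\begin{proof}
A passage $s$ contributes $\log(1+e^{-\lambda|x(s)|})$, and a further $\lambda|x(s)|$ if it is stray. By convexity, the terms of the first kind in each of the $6|\chi|$ lists add up to at most
\[
2\sum_{j\geq0}\log\big(1+e^{-\lambda(j+1/2)}\big)\leq 2\int_0^\infty\log(1+e^{-\lambda x})\,dx=\frac{\pi^2}{6\lambda}.
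\]
Lemma \ref{lem:stray} bounds the terms of the second kind.
\end{proof}

\begin{proposition}\label{prop:sum}
$\displaystyle\sum_{\gamma\in\oG}p(\gamma)^2\leq 44|\chi|$.
\end{proposition}

\begin{proof}
\emph{Curves with no stray passage.} Erase all other curves from the lists for a moment. In what remains of a list, the minus signs precede the plus signs. By Lemma \ref{lem:lists}, two neighbors followed forward stay neighbors until their signs differ, which eventually happens. So each remaining curve has a passage that is either the last entry or the last minus sign of its list. There are therefore at most $12|\chi|$ such curves, and each has $p(\gamma)\leq1$.

\medskip
\emph{Curves with a stray passage.} On each of these choose a stray passage $s_0$, and let $s_1,\dots,s_r=s_0$ be the passages that follow in one trip around the curve. The \emph{word} of the curve is $\eps(s_1)\cdots\eps(s_{r-1})$. Put $W=(\log2)/\lambda$, and sort the curves into \emph{bundles} according to the gate of $s_0$, the sign of $s_0$, and the integer $j=\lfloor|x(s_0)|/W\rfloor$. We claim that each bundle $B$ satisfies
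\begin{equation}\label{eq:bundle}
\sum_{\gamma\in B}p(\gamma)^2\leq\tfrac43\,2^{-j}.
\end{equation}
There are at most $12|\chi|$ bundles for each $j\geq0$, so together they contribute at most $32|\chi|$, and the proposition follows.

Different curves of $B$ have different words, by Lemma \ref{lem:lists}(b). Their passages $s_0$ lie within distance $W$ of each other, and by Lemma \ref{lem:lists}(a) distances do not grow while signs agree. So if $w$ is a prefix of a word of $B$ (possibly empty or the whole word) and has $h$ letters, then the passages $s_{h+1}$ of all curves of $B$ with this prefix have positions in one interval $[y,y+W]$. Associate to $w$ the numbers $P=f(y+W)$ and $Q=f(-y)$. Throughout the interval,
\begin{equation}\label{eq:PQ}
f(x)\leq P\qquad\text{and}\qquad f(-x)\leq Q.
\end{equation}
By \eqref{eq:f} we have $PQ=2(1-P)(1-Q)$, that is, $P+Q=1+\frac12PQ$. Squaring gives
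\[
P^2+Q^2=1-PQ+\tfrac14(PQ)^2\leq 1-\tfrac34PQ.
\]

We can thus write a random word as follows. Start with the empty word. Having written $w$, append $+$ with probability $P^2$, append $-$ with probability $Q^2$, or stop and output $w$ with probability $\frac34PQ$. With the remaining probability, or if $w$ is not a prefix of a word of $B$, stop with no output. By \eqref{eq:PQ} and \eqref{eq:f}, the word of $\gamma\in B$ is the output with probability at least
\[
p(s_1)^2\cdots p(s_{r-1})^2\cdot\tfrac34\,p(s_0)\big(1-p(s_0)\big)
=\tfrac34\,e^{\lambda|x(s_0)|}\,p(\gamma)^2\geq\tfrac34\,2^j\,p(\gamma)^2,
\]
where the equality holds because $s_0$ is stray. These events are disjoint, which proves \eqref{eq:bundle}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
If $\Sigma$ is closed, delete a point that lies on none of the geodesics. The curves stay distinct, primitive, and not homotopic to a point or the puncture, since any such homotopy would also be one in $\Sigma$. No crossing is added. We may therefore assume that $\Sigma$ has a puncture and $N=|\chi|$.

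Let $A=m\log\frac{m}{22N}$, which we may assume is positive. By Proposition \ref{prop:sum}, the $2m$ numbers $p(\gamma)^2$ have arithmetic mean, and hence geometric mean, at most $22N/m$. Taking logarithms and applying Proposition \ref{prop:product},
\[
A\leq\sum_{\gamma\in\oG}\log\frac1{p(\gamma)}\leq\frac{\pi^2N}{\lambda}+2\lambda\,\Cr(\Gamma).
\]
The choice $\lambda=2\pi^2N/A$ gives $\Cr(\Gamma)\geq A^2/(8\pi^2N)$.
\end{proof}

\section{Two consequences: drawings of graphs and families with bounded intersection}\label{sec:cons}

\subsection{Passing to arcs}

In \cite{HP} an arc is replaced by a curve that runs around it. This creates crossings near the endpoints, which account for the term $m^2/2$. The standard device of doubling the surface avoids them.

\begin{proof}[Proof of Theorem \ref{thm:graphs}]
Discard any trivial loops. There is at most one at each vertex and $n\leq|\chi|+2$, so $m'\geq0.99m$ edges remain. Remove a small open disk around each vertex. On the resulting surface $S$, the edges are essential arcs, and no two are homotopic even when endpoints may slide on $\partial S$. Double $S$ along its boundary. We obtain $m'$ closed curves, drawn with at most $2\,\Cr(G)$ crossings on a closed surface of Euler characteristic $2\chi$.

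To see that Theorem \ref{thm:curves} applies, give $S$ a hyperbolic metric with geodesic boundary. The arcs are homotopic to distinct geodesic arcs orthogonal to $\partial S$, whose doubles are distinct closed geodesics. Each of these enters $S$ exactly once, so it is primitive. With $N=2|\chi|+1\leq3|\chi|$ we get
\[
\Cr(G)\geq\frac{1}{48\pi^2|\chi|}\left(m'\log\frac{m'}{22(2|\chi|+1)}\right)^2 .
\]
It remains to note that $48\pi^2<0.99^2\cdot512$ and $44<0.99\,e^6$.
\end{proof}

\subsection{Families with intersection numbers at most $k$}

\begin{proof}[Proof of Corollary \ref{cor:systems}]
For curves, $\Cr(\Gamma)\leq km^2/2$. By Theorem \ref{thm:curves}, either $m<22N$ or $\log^2\frac{m}{22N}\leq4\pi^2kN$, and the bound holds in both cases. For arcs, apply it to the doubles, with $2k$ in place of $k$ and $N=2|\chi|+1$.
\end{proof}

\section{Optimality of the constant}\label{sec:opt}

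The order of growth in Theorem \ref{thm:curves} is attained by examples in \cite{HP} and, for polynomially many simple curves in large genus, in \cite{BJP}. We squared $p(\gamma)$ to keep the algebra short. A smaller exponent improves the leading constant.

\begin{proposition}\label{prop:sharp}
For each $0<\delta\leq1$ there is a constant $C$, depending only on $\delta$, such that every set $\Gamma$ of $m\geq CN$ distinct curves on $\Sigma$ satisfies
\[
\Cr(\Gamma)\geq\frac{1}{2\pi^2(1+\delta)^2N}\left(m\log\frac{m}{CN}\right)^2 .
\]
\end{proposition}

\begin{proof}
Repeat the proof of Proposition \ref{prop:sum} with $W=(\delta\log2)/\lambda$. Now $PQ=2^\delta(1-P)(1-Q)$. This gives $P+Q\leq1+\delta PQ$ and, by comparing arithmetic and geometric means, $P(1-P)+Q(1-Q)\geq\sqrt2\,PQ$. Since $u^\delta\leq1-\delta(1-u)$ for $u\geq0$,
\[
P^{1+\delta}+Q^{1+\delta}\leq P+Q-\delta\big(P(1-P)+Q(1-Q)\big)\leq1-\tfrac\delta3PQ.
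\]
Use $P^{1+\delta}$, $Q^{1+\delta}$ and $\frac\delta3PQ$ as the three probabilities. As $p(s_0)\leq\min(\frac12,2^{-\delta j})$, the word of $\gamma$ is the output with probability at least $\frac\delta6\,2^{\delta^2j}p(\gamma)^{1+\delta}$. Summing over the bundles and adding the curves with no stray passage gives $\sum_\gamma p(\gamma)^{1+\delta}\leq2CN$ for some $C=C(\delta)$. Conclude as before, with $A=\frac{2m}{1+\delta}\log\frac{m}{CN}$.
\end{proof}

For comparison, let $\Gamma$ consist of the $m$ primitive closed geodesics of length at most $T$ on a closed hyperbolic surface, let $L$ be their total length, and let $T\to\infty$. Huber's theorem $m\sim e^T/(2T)$ \cite{Huber} gives $L\sim m\log m$. By Bowen's equidistribution theorem \cite{Bowen}, the geodesic current $\Gamma/L$ tends to the Liouville current $\mu$ of length one. Bonahon \cite{Bonahon} showed that the intersection form is continuous and that $i(\mu,\mu)=1/(\pi^2|\chi|)$. Hence
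\[
\Cr(\Gamma)\sim\frac{(m\log m)^2}{2\pi^2|\chi|}.
\]
Since $N/|\chi|\to1$ as the genus grows, the number $2\pi^2$ in Proposition \ref{prop:sharp} cannot be lowered.

\end{document}
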